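\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\mathbf{sc}}
\newcommand{\nL}{\#\ell}
\newcommand{\nR}{\#r}
\newcommand{\PL}{\mathtt P_\ell}
\newcommand{\PR}{\mathtt P_r}

\title{A Short Proof of the Distortion Bounds for Elections with Abstention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghodsi, Latifian and Seddighin determined the distortion of two-candidate
elections in which voters with weak preferences tend to abstain. They showed
that the expected winner is worst when the voters occupy two points of a line,
and that the expected distortion of a large election exceeds this worst case
by a factor of at most $1+2\alpha$. Their proofs rearrange the voters step by
step. We obtain both theorems, directly in every metric space, by summing one
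inequality over the voters. The argument also identifies all the worst
elections on the line and lowers the number of votes needed in the second
theorem.
\end{abstract}

\section{Introduction}

In spatial voting, voters and candidates are points of a metric space, and a
voter pays her distance to the elected candidate. The distortion of the winner
is the total payment divided by the smallest total that any candidate would
give. Majority voting between two candidates has worst-case distortion $3$
\cite{ABP}. For a bad instance, place $k$ voters on one candidate, and $k+1$
voters next to the midpoint, on the side of the other.

That election is decided by voters who hardly care about the result. Ghodsi,
Latifian and Seddighin \cite{GLS} let such voters stay home, and computed how
far the distortion falls. Their answer is simple, since the worst election has
only two kinds of voters, but it is reached through a long series of
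transformations. This suggests a question:
\begin{quote}
Can the worst case be found by looking at one voter at a time?
\end{quote}

\subsection{Abstention}

Following Kirchg\"assner \cite{Kir}, turnout is taken to depend on relative
distances. The \emph{strength} of a voter is the difference of her distances
to the candidates divided by their sum. It is small if she is almost
indifferent, and also if she is far from both candidates. In the model of
\cite{GLS}, a voter of strength $t$ takes part with probability $t^\beta$,
for a fixed $\beta\in[0,1]$. Kirchg\"assner's model is the case $\beta=1$.

\subsection{Our Work}

We reprove the main theorem of \cite{GLS}: for every $\beta$, the worst
distortion $D^*_\beta$ of the expected winner occurs with the voters at two
points (Theorem~\ref{thm:main}). The proof fits a multiple of $t^\beta$
between a line and a hyperbola so that it touches each once. The triangle
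inequality turns this into a bound for a single voter. The sum of these bounds
is the theorem, and the two points of contact are the two locations.

The same sum, with one use of Chebyshev's inequality, gives their bound
$(1+2\alpha)D^*_\beta$ on the expected distortion, from at most half as many
expected votes (Theorem~\ref{thm:exp}). Both proofs work in any metric space.
For completeness we also prove their reduction from general metrics to the
line (Theorem~\ref{thm:metric}). These three theorems contain Theorems 3.1,
4.1 and 5.1 of \cite{GLS}; here and below we refer to the arXiv version. We
use no result of that paper, and none of its five displacement lemmas has to
be reproved. Its auxiliary structure theorem for expected distortion (its
Theorem 4.2) is not needed either, and we do not treat it.

\subsection{Related Work}

Distortion is due to Procaccia and Rosenschein \cite{PR}, and its metric form
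to Anshelevich, Bhardwaj and Postl \cite{ABP}. Kempe \cite{Kem} developed
linear programming duality as a general way to bound it. Our argument can be
read as a dual certificate, and two papers are especially close to it.

Abramowitz, Anshelevich and Zhu \cite{AAZ} design majority rules weighted by
preference strength. They bound a voter's distance to the winner by a multiple
of her distance to the other candidate, plus a signed multiple of the distance
between the candidates, and then add up. Lemma~\ref{lem:voter} is an
inequality of this kind, and the idea should be credited to them. They also
show that $\sqrt2$ is the best distortion achievable from exact strengths.

Goyal and Sarmasarkar \cite{GS} study voters who rank the candidates at
random. They linearize a fractional program, apply the KKT conditions, arrive
at worst cases with two voter types, and finish with concentration
inequalities. They assume smooth response functions, which excludes the
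present model for $\beta<1$.

Linearizing a ratio and introducing a multiplier are thus known tools. What we
add is a choice of constants that is tight for every $\beta$ and leaves no
program to solve and no case analysis over locations, together with
Lemma~\ref{lem:ratio}, which makes the bound on expected distortion almost
immediate.

\section{Preliminaries}

An election $\xi$ has finitely many voters $v_i$ and two candidates $\ell,r$
in a metric space, scaled so that $d(\ell,r)=1$. On the line we put $\ell$ at
$0$ and $r$ at $1$. Let $d_{i,a}$ be the distance from $v_i$ to candidate $a$.
The \emph{social cost} and the \emph{distortion} of $a$ are
\[
\cost(a)=\sum_i d_{i,a},\qquad
D(a)=\frac{\cost(a)}{\min\{\cost(\ell),\cost(r)\}} .
\]
We disregard the trivial election in which all voters sit on one candidate,
who then wins with certainty.

\subsection{Voting Behavior of Individuals}

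Fix $\beta\in[0,1]$, and for each voter put
\[
\sigma_i=d_{i,\ell}+d_{i,r},\qquad
t_i=\frac{|d_{i,\ell}-d_{i,r}|}{\sigma_i}\in[0,1],\qquad
p_i=t_i^\beta\quad(0^0=1).
\]
Each voter \emph{supports} a nearest candidate, either one in case of a tie.
Independently of the others, she votes for that candidate with probability
$p_i$, and otherwise abstains. The majority of the votes cast wins, and a fair
coin resolves a draw. All we need from the metric is the triangle inequality
in the form
\begin{equation}\label{eq:tri}
\sigma_i\ge1\qquad\text{and}\qquad \sigma_it_i\le1 .
\end{equation}
On the line, the first is an equality exactly on $[0,1]$, and the second
exactly outside $(0,1)$.

\subsection{Expected Winner and Expected Distortion}

Let $\#a$ be the sum of $p_i$ over the supporters of $a$. A candidate
maximizing $\#a$ is an \emph{expected winner}, and $D^*_\beta$ is the supremum
of the distortion of an expected winner over all elections on the line. If
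$\mathtt P_a$ denotes the probability that $a$ wins, the \emph{expected
distortion} is
\[
\bar D_\beta(\xi)=\PL D(\ell)+\PR D(r).
\]

The supremum $D^*_\beta$ need not be attained by whole numbers of voters:
already in \cite{GLS}, the worst election for $\beta=1$ divides the population
in an irrational ratio. So in Section~\ref{sec:winner} we also admit
\emph{weighted} elections, in which each voter has a positive real weight that
multiplies her terms in $\cost$ and $\#$. We will see that this does not
change the supremum.

\section{Distortion of the Expected Winner}\label{sec:winner}

By symmetry, we take $\ell$ to be the expected winner in this section.

\begin{theorem}\label{thm:main}
For every $\beta\in[0,1]$ there are points $x_b\in[0,1/2]$ and
$x_d\in[1,\infty)$, and a weighted election with voters only at $x_b$ and
$x_d$, whose expected winner has distortion $D^*_\beta$. No election in any
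metric space, weighted or not, has an expected winner of larger distortion.
Every election on the line that attains $D^*_\beta$ has all its voters at
$x_b$ and $x_d$.
\end{theorem}

The plan is to compare each voter's effect on the social costs with her effect
on the vote. The rate of exchange comes from two functions of $\rho\in(0,1]$:
\[
L(\rho)=\min_{0\le t\le1}\frac{t+\rho}{t^\beta},\qquad
R(\rho)=\max_{0<t\le1}\frac{t-\rho}{t^{1+\beta}},
\]
where $c/0=\infty$ for $c>0$. We state two lemmas and deduce the theorem. The
lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:curve}
The extrema defining $L(\rho)$ and $R(\rho)$ are attained, respectively, only
at
\begin{equation}\label{eq:opt}
t_b=\min\Big\{1,\frac{\beta\rho}{1-\beta}\Big\}\qquad\text{and}\qquad
t_d=\min\Big\{1,\frac{(1+\beta)\rho}{\beta}\Big\}.
\end{equation}
Moreover, $L(\rho)=R(\rho)$ for some $\rho\in(0,1)$.
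\end{lemma}

Fix such a $\rho$, and let $\lambda=L(\rho)=R(\rho)>0$. By the definitions of
$L$ and $R$, for all $t\in[0,1]$,
\begin{equation}\label{eq:sandwich}
\lambda t^\beta\le t+\rho\qquad\text{and}\qquad t-\rho\le\lambda t^{1+\beta},
\end{equation}
with equality exactly at $t_b$ and at $t_d$, respectively. Define
\[
x_b=\frac{1-t_b}2,\qquad x_d=\frac{1+1/t_d}2,\qquad
e_i=(1-\rho)\,d_{i,\ell}-(1+\rho)\,d_{i,r}.
\]
Note that $x_b$ has strength $t_b$ and $x_d$ has strength $t_d$.

\begin{lemma}\label{lem:voter}
In any metric space, $e_i\le-\lambda p_i$ if $v_i$ supports $\ell$, and
$e_i\le\lambda p_i$ if $v_i$ supports $r$. On the line, equality holds exactly
for the supporters of $\ell$ at $x_b$ and the supporters of $r$ at $x_d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing Lemma~\ref{lem:voter} over the voters, with their weights, gives
\begin{equation}\label{eq:key}
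(1-\rho)\,\cost(\ell)-(1+\rho)\,\cost(r)\le\lambda\,(\nR-\nL).
\end{equation}
Since $\nL\ge\nR$, it follows that $D(\ell)\le(1+\rho)/(1-\rho)$. On the line,
this is an equality if and only if $\nL=\nR$, the supporters of $\ell$ are all
at $x_b$, and those of $r$ are all at $x_d$. These conditions hold if we put
weight $t_d^\beta>0$ at $x_b$, supporting $\ell$, and weight $t_b^\beta>0$ at
$x_d$.

Finally, take whole numbers of voters at $x_b$ and $x_d$ whose ratio tends to
$t_d^\beta/t_b^\beta$ from above. Then $\nL>\nR$, and $D(\ell)$ tends to the
same value.\footnote{If $\beta=0$ then $x_b=1/2$. Placing these voters
slightly to the left of $1/2$ shows that $D^*_0$ does not depend on how
equidistant voters choose.} Hence
\begin{equation}\label{eq:value}
D^*_\beta=\frac{1+\rho}{1-\rho},
\end{equation}
and all three claims follow.
\end{proof}

\subsection{The Value of $D^*_\beta$}

Any solution of $L(\rho)=R(\rho)$ gives $D^*_\beta$ through \eqref{eq:value},
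and \eqref{eq:opt} makes this equation explicit. The evaluations below are not
used in any proof.

For $\beta=0$ the equation is $\rho=1-\rho$, so $D^*_0=3$. For $\beta=1$ and
$\rho\le1/2$ it is $1+\rho=1/(4\rho)$. Thus $\rho=(\sqrt2-1)/2$, and we
recover the values of \cite{GLS}:
\[
D^*_1=\frac{5+4\sqrt2}{7}\approx1.522,\qquad x_b=0,\qquad
x_d=\frac{2+\sqrt2}{2}.
\]

If both minima in \eqref{eq:opt} equal their second entry, then
$L(\rho)=\rho^{1-\beta}/\big(\beta^\beta(1-\beta)^{1-\beta}\big)$ and
$R(\rho)=\beta^\beta/\big((1+\beta)^{1+\beta}\rho^\beta\big)$. These
expressions agree at
\[
\rho_0=\frac{\beta^{2\beta}(1-\beta)^{1-\beta}}{(1+\beta)^{1+\beta}} .
\]
As a function of $\beta$, $\ln\rho_0$ has the increasing derivative
$\ln\big(\beta^2/(1-\beta^2)\big)$, and $\rho_0$ equals $1/4$ at both
$\beta=1/3$ and $\beta=1$. So $\rho_0\le1/4$ in between. For
$1/3\le\beta\le4/5$ the second entries in \eqref{eq:opt} are therefore at most
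$1$ at $\rho_0$, and $D^*_\beta=(1+\rho_0)/(1-\rho_0)$.

In particular, $\beta=1/\sqrt2$ gives $\rho=3-2\sqrt2$ and $D^*_\beta=\sqrt2$.
No $\beta$ does better, in agreement with \cite{AAZ}: \eqref{eq:sandwich}
implies $t-\rho\le t(t+\rho)$, which at $t=\sqrt2-1$ reads
$\rho\ge3-2\sqrt2$. This is the minimum observed numerically in \cite{GLS}.

\subsection{Proofs of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
For $t>0$, the derivatives of the two quotients have the signs of
$(1-\beta)t-\beta\rho$ and $(1+\beta)\rho-\beta t$. This gives \eqref{eq:opt},
and substituting \eqref{eq:opt} shows that $L$ and $R$ are continuous. For
$\rho=1/6$ the two quotients coincide at $t=1/2$, so $L(1/6)\le R(1/6)$. On
the other hand, $L(1)>0=R(1)$. The intermediate value theorem gives the
required $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:voter}]
Write $e_i=(d_{i,\ell}-d_{i,r})-\rho\sigma_i$, and apply \eqref{eq:tri} and
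\eqref{eq:sandwich}:
\begin{align*}
e_i&=-\sigma_i(t_i+\rho)\le-(t_i+\rho)\le-\lambda p_i
   &&\text{if $v_i$ supports $\ell$,}\\
e_i&=\sigma_i(t_i-\rho)\le\sigma_it_i\cdot\lambda p_i\le\lambda p_i
   &&\text{if $v_i$ supports $r$.}
\end{align*}
The first chain is tight exactly when $\sigma_i=1$ and $t_i=t_b$, and the
second exactly when $t_i=t_d$ and $\sigma_it_i=1$. On the line, these
conditions say that $v_i$ is at $x_b$ and at $x_d$, respectively.
\end{proof}

\section{Expected Distortion}

From now on elections are unweighted, and $r$ denotes a candidate of minimum
social cost.

\begin{theorem}\label{thm:exp}
Let $\alpha>0$ and $\beta\in[0,1]$. Every election $\xi$, in any metric space,
with $\nL\ge(1+\alpha)/(2\alpha^2)$ satisfies
$\bar D_\beta(\xi)\le(1+2\alpha)D^*_\beta$.
\end{theorem}

The hypothesis in \cite{GLS} is that both candidates expect at least
\[
\phi(\alpha)=\frac{(1+\alpha)^3}{\alpha^2\,(\alpha-\sqrt{1+\alpha})^2}
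\]
votes. Since $|\alpha-\sqrt{1+\alpha}|\le1+\alpha$, we have
$\phi(\alpha)\ge(1+\alpha)/\alpha^2$, so Theorem~\ref{thm:exp} implies their
result. For $\alpha=0.1$ it asks for $55$ expected votes instead of $148$.

The idea is that the distortion of $\ell$ grows at most linearly with the lead
of $r$, while the chance of overturning that lead falls at least as fast.

\begin{lemma}\label{lem:ratio}
If $\nR=(1+x)\,\nL$ with $x\ge0$, then $D(\ell)\le(1+x)D^*_\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:voter}, each supporter of $\ell$ has
$\lambda p_i\le-e_i\le(1+\rho)d_{i,r}$. Hence
$\lambda\,\nL\le(1+\rho)\cost(r)$. Inequality \eqref{eq:key} holds for every
election, so
\[
(1-\rho)\,\cost(\ell)\le(1+\rho)\,\cost(r)+x\lambda\,\nL
\le(1+x)(1+\rho)\,\cost(r).
\]
Now use \eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
If $\nL\ge\nR$, then $\bar D_\beta(\xi)\le D(\ell)\le D^*_\beta$ by
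Theorem~\ref{thm:main}. Otherwise write $\nR=(1+x)\,\nL$ with $x>0$.
Lemma~\ref{lem:ratio} gives
\[
\bar D_\beta(\xi)\le\PR+\PL(1+x)D^*_\beta\le(1+x\PL)D^*_\beta ,
\]
so it suffices to show $x\PL\le2\alpha$. This is clear if $x\le2\alpha$, so
let $x>2\alpha$. The number of votes for $r$ minus the number for $\ell$ has
mean $x\,\nL$ and variance $\sum_ip_i(1-p_i)\le(2+x)\,\nL$. Candidate $\ell$
can win only if this difference is at most $0$. By Chebyshev's inequality,
\[
x\PL\le x\cdot\frac{(2+x)\,\nL}{(x\,\nL)^2}
=\frac{1+2/x}{\nL}\le\frac{1+1/\alpha}{\nL}\le2\alpha. \qedhere
\]
\end{proof}

As noted in \cite{GLS}, the constant $D^*_\beta$ cannot be lowered. Take an
election with $\nL>\nR$ and $D(\ell)$ close to $D^*_\beta$, and replace each
voter by many copies. Then $\PL\to1$ by the law of large numbers.

\section{General Metric}

The bounds above already hold in all metric spaces. The comparison of
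individual elections in \cite{GLS} also follows from \eqref{eq:tri}. We use
the placement of voters from that paper, with a shorter verification.

\begin{theorem}\label{thm:metric}
For every election in a metric space there is an election on the line in which
both the distortion of the expected winner and the expected distortion are at
least as large.
\end{theorem}

\begin{proof}
Let $\tau_i=(d_{i,\ell}-d_{i,r})/\sigma_i$, and define $\theta\in[0,1)$ by
$D(\ell)=(1+\theta)/(1-\theta)$. Then
\[
(1-\theta)\,\cost(\ell)-(1+\theta)\,\cost(r)=\sum_i\sigma_i(\tau_i-\theta)=0 .
\]
Place $v_i$ at $(1+\tau_i)/2$ if $\tau_i\le\theta$, and at $(1+1/\tau_i)/2$
otherwise, keeping the candidate she supports. This preserves $\tau_i$, and
hence the distribution of the ballots. It replaces $\sigma_i$ by $1$ in the
first case and by $1/\tau_i$ in the second, so by \eqref{eq:tri} no term of
the sum decreases. Also, $\cost(r)$ stays positive, since only a voter who was
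at $r$ is placed at $r$. Therefore $\cost(\ell)/\cost(r)$ does not decrease,
and $r$ remains optimal. The expected winners and the winning probabilities
are unchanged, which proves the claim.
\end{proof}

\section{Future Directions}

One inequality per voter accounts for the expected winner and for large
elections. We leave two questions of \cite{GLS} open.
\begin{itemize}
\item For $\beta=1$, is the expected distortion at most $2$ in elections of
every size? Theorem~\ref{thm:exp} confirms this when $\nL\ge26$ (take
$\alpha=0.15$), but small elections need more than a variance bound.
\item What happens with more than two candidates? Inequality \eqref{eq:key}
applies to every pairwise contest in which turnout follows the present model,
so tournament rules are a natural place to begin.
\end{itemize}

\end{document}
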